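\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\spn}{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Sobolev inequalities and scalar field equations]{Optimal Sobolev inequalities and scalar field equations: existence and symmetry without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mederski's theorem on the optimal inequality
$$\Big(\int_{\R^N}|\nabla u|^2\,dx\Big)^{\frac{N}{N-2}}\geq C_{N,G}\int_{\R^N}G(u)\,dx,\qquad u\in\cD^{1,2}(\R^N),\ N\geq 3,$$
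for nonlinearities with zero, positive or infinite mass: extremals exist, and each of them becomes a radial solution of $-\Delta u=G'(u)$ after a translation and a dilation. The proof uses no approximation of the functional, no concentration-compactness, no Pohozaev identity and no elliptic regularity. The new ingredient is the symmetry argument. A single reflection shows that the normal lines of an extremal at Lebesgue points of its gradient are pairwise coplanar, and hence pass through one point. We also show that the strict positivity asserted in the original theorem requires an additional condition, which we determine exactly.
\end{abstract}

\maketitle

{\bf MSC 2010:} Primary: 35J20; Secondary: 35B06, 46E35.

{\bf Key words:} Optimal Sobolev inequality, scalar field equation, radial symmetry, reflection method, Pohozaev manifold, infinite mass.

\section*{Introduction}
\setcounter{section}{1}

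Let $N\geq3$ and $2^*=\frac{2N}{N-2}$, and let $\cD^{1,2}(\R^N)=\{u\in L^{2^*}(\R^N):\nabla u\in L^2(\R^N)\}$ carry the norm $\|u\|=(\int_{\R^N}|\nabla u|^2\,dx)^{1/2}$. We consider the inequality
\begin{equation}\label{eq:ineq}
\Big(\int_{\R^N}|\nabla u|^2\,dx\Big)^{\frac{N}{N-2}}\geq C_{N,G}\int_{\R^N}G(u)\,dx,\qquad u\in\cD^{1,2}(\R^N),
\end{equation}
under the hypotheses of Mederski \cite{Med}:
\begin{itemize}
\item[(g0)] $G(s)=\int_0^sg(t)\,dt$, where $g\in\cC(\R)$ and $g(0)=0$. We put $G_+(s)=\int_0^s\max\{g,0\}\,dt$ if $s\geq0$, and $G_+(s)=\int_s^0\max\{-g,0\}\,dt$ if $s<0$.
\item[(g1)] $G_+(s)=o(|s|^{2^*})$ as $s\to0$.
\item[(g2)] $G(\xi_0)>0$ for some $\xi_0>0$.
\item[(g3)] $G_+(s)=o(|s|^{2^*})$ and $g(s)=O(|s|^{2^*-1})$ as $|s|\to\infty$.
\end{itemize}
The function $G_-:=G_+-G\geq0$ may decay arbitrarily slowly at $0$, so the integral of $G(u)$ can be $-\infty$. From now on $C_{N,G}$ is the largest constant for which \eqref{eq:ineq} holds, and an {\em extremal} is a function $u\neq0$ giving equality. Extremals are linked to the equation
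\begin{equation}\label{eq}
-\Delta u=g(u)\quad\hbox{in }\R^N,
\end{equation}
understood weakly with test functions in $\cC_0^\infty(\R^N)$, through the energy and the Pohozaev manifold
$$J(u)=\frac12\|u\|^2-\int_{\R^N}G(u)\,dx,\qquad
\cM=\Big\{u\in\cD^{1,2}(\R^N)\setminus\{0\}:\|u\|^2=2^*\int_{\R^N}G(u)\,dx\Big\}.$$
Our purpose is to give an elementary proof of the following theorem.

\begin{Th}\label{ThMain}
Assume (g0)--(g3).\\
(a) The number $\inf_\cM J$ is positive and is attained by a radial solution $u$ of \eqref{eq}. If $g$ is odd, then $u$ can be taken nonnegative and radially nonincreasing, and this $u$ is positive everywhere if and only if
\begin{equation}\label{eq:P}
\int_0^1\frac{ds}{\sqrt{G_-(s)}}=\infty\qquad(\hbox{with }1/0=\infty).
\end{equation}
(b) Every minimizer of $J$ on $\cM$ solves \eqref{eq} and is radial up to a translation.\\
(c) We have
$$C_{N,G}=2^*\Big(\frac12-\frac1{2^*}\Big)^{-\frac2{N-2}}\big(\inf_\cM J\big)^{\frac2{N-2}}.$$
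Every minimizer of $J$ on $\cM$ is an extremal. Conversely, if $u$ is an extremal, then $u(\lambda\cdot)\in\cM$ for exactly one $\lambda>0$, and $u(\lambda\cdot)$ minimizes $J$ on $\cM$. In particular, the radial solution in (a) is an extremal.
\end{Th}

This is \cite[Theorem 1.1]{Med}, with one necessary correction. There, positivity is asserted for every odd $g$. Condition \eqref{eq:P} holds whenever $g(s)\geq-Cs|\log s|$ for small $s>0$, which covers all finite masses and the nonlinearity $G(s)=s^2\log|s|$ of the logarithmic Sobolev inequality. But when \eqref{eq:P} fails, every nonnegative radial solution in $\cM$ has compact support (Proposition \ref{prop:pos}). This happens for
$$g(s)=|s|^{q-2}s-\operatorname{sgn}(s)|s|^{1/2},\qquad 2<q<2^*,$$
which is odd and satisfies (g0)--(g3). So we prove the positivity assertion in every case in which it is true. Conditions like \eqref{eq:P} are familiar from V\'azquez \cite{Vaz} and Pucci and Serrin \cite{PS}, and compactly supported minimizers already appear in \cite{BrL,Mar}. The nonradial solutions constructed in \cite{Med} are not considered here.

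In \cite{Med} the functional $J$ is replaced by a family of regularized functionals. Each is minimized with the help of a variant of Lions' lemma, the Brezis--Kato theorem \cite{BK} and the Pohozaev identity, and the regularization is then removed. Symmetry is quoted from Mari\c{s} \cite{Mar}. For existence we return instead to the classical method of scaling and rearrangement, due to Coleman, Glaser and Martin \cite{CGM}, Strauss \cite{Str} and Berestycki and Lions \cite{BL}; see Brezis and Lieb \cite{BrL} for a general existence theorem that also covers systems. Combined with the splitting into positive and negative parts used by Byeon, Jeanjean and Mari\c{s} \cite{BJM}, this method needs only one application of Fatou's lemma. We claim no new idea in that part.

The harder part is the symmetry of {\em all} minimizers. Lopes \cite{Lop} observed that reflecting a minimizer in a bisecting hyperplane gives another minimizer, and he concluded by unique continuation. Unique continuation is not available when $g$ is merely continuous, and Mari\c{s} \cite{Mar} replaced it by the assumption that all minimizers are of class $\cC^1$. His proof, which covers several constraints and general integrands, combines iterated reflections with the Borsuk--Ulam theorem and a case analysis. The shortest earlier argument we know for one constraint is that of Blum, Honda, Sato, Takimoto and Tobioka \cite{Blum}, recently adapted by Jinno and Matake \cite{JM}. It folds the minimizer $N$ times, proves that the result is radial, and then undoes the folds one at a time. It also relies on classical differentiability. Since $g$ may have critical growth, in the present setting that differentiability comes from the Brezis--Kato theorem and $L^q$ elliptic estimates.

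We keep the reflection of Lopes, and Mari\c{s}' observation that the normal derivative vanishes on a bisecting hyperplane. We need neither the iteration nor the regularity. For an open half-space $H$ and a function $f$ on $\R^N$, let $f_H$ be the function that equals $f$ on $H$ and is even with respect to $\partial H$. We say that $H$ {\em bisects} $u\in\cD^{1,2}(\R^N)$ if $\int_H|\nabla u|^2\,dx=\frac12\|u\|^2$.

\begin{Lem}\label{lem:sym}
Let $u\in\cD^{1,2}(\R^N)$ and $f\in L^1_{loc}(\R^N)$. Suppose that $-\Delta u_H=f_H$ weakly in $\R^N$ for every half-space $H$ that bisects $u$. Then $u$ is radial up to a translation.
\end{Lem}

The idea is that every hyperplane containing a normal line $x+\R\nabla u(x)$ bisects $u$, and is therefore tangent to $\nabla u$ at all of its points. Thus any two normal lines are coplanar, and in dimension $N\geq3$ this locates the centre. The argument involves only a few points at a time, so it can be run on the set of Lebesgue points. To our knowledge this argument is new.

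Lemma \ref{lem:sym} is proved in Section \ref{sec:sym} and Theorem \ref{ThMain} in Section \ref{sec:proof}, except for the criterion \eqref{eq:P}, which is a computation with the radial equation given in Section \ref{sec:pos}. Besides basic facts on Sobolev spaces and Lebesgue's differentiation theorem, we use only the following textbook property of the Schwarz rearrangement \cite[Section 3.3 and Lemma 7.17]{LL}. If $0\leq u\in\cD^{1,2}(\R^N)$, then there is a nonnegative, radially nonincreasing $u^*\in\cD^{1,2}(\R^N)$ such that
\begin{equation}\label{eq:PS}
|\{u^*>t\}|=|\{u>t\}|\ \hbox{ for all }t>0,\qquad \|u^*\|\leq\|u\|.
\end{equation}

\section{Bisecting half-spaces and radial symmetry}\label{sec:sym}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
We may assume that $u\neq0$. Let $L$ be the set of common Lebesgue points of $\nabla u$ and $f$; its complement is a null set. For $x\in\R^N$ and $|e|=1$ write $H(x,e)=\{y:\langle y-x,e\rangle>0\}$.

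\smallskip
{\em Step 1. If $x\in L$ and $H(x,e)$ bisects $u$, then $\langle\nabla u(x),e\rangle=0$.}

Put $H=H(x,e)$ and fix a radial $\vp\in\cC_0^\infty(\R^N)$ with $\vp\geq0$ and $\vp(0)>0$. Test the equation for $u_H$ with $\vp((\cdot-x)/\eps)$. This function is even with respect to $\partial H$, so each integral is twice the integral over $H$. A change of variables gives
$$\int_{H(0,e)}\langle\nabla u(x+\eps z),\nabla\vp(z)\rangle\,dz=\eps\int_{H(0,e)}f(x+\eps z)\vp(z)\,dz.$$
Since $x\in L$, we have $\nabla u(x+\eps\,\cdot)\to\nabla u(x)$ and $f(x+\eps\,\cdot)\to f(x)$ in $L^1_{loc}(\R^N)$ as $\eps\to0$. Hence $\nabla u(x)$ is orthogonal to the vector $\int_{H(0,e)}\nabla\vp\,dz=-\big(\int_{e^\perp}\vp\big)e$, which is a nonzero multiple of $e$.

\smallskip
{\em Step 2. If $x,y\in L$ and $\nabla u(x)\neq0$, then}
\begin{equation}\label{eq:span}
\nabla u(y)\in\spn\{\nabla u(x),\,y-x\}.
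\end{equation}

Let $e$ be a unit vector orthogonal to $\nabla u(x)$ and to $y-x$. We must show that $\langle\nabla u(y),e\rangle=0$. Set
$$e_t=\cos t\,\frac{\nabla u(x)}{|\nabla u(x)|}+\sin t\;e,\qquad t\in[0,\pi].$$
The integral of $|\nabla u|^2$ over $H(x,e_t)$ is continuous in $t$, and its values at $0$ and $\pi$ add up to $\|u\|^2$. So $H(x,e_t)$ bisects $u$ for some $t$. Step 1 at $x$ forces $\cos t=0$, that is, $e_t=e$. Thus $H(y,e)=H(x,e)$ bisects $u$, and Step 1 at $y$ gives $\langle\nabla u(y),e\rangle=0$.

\smallskip
{\em Step 3. The centre.}

There are $a,b\in L$ such that $\alpha=\nabla u(a)$ and $\beta=\nabla u(b)$ are linearly independent. Otherwise $u$ would be constant in some direction, which is impossible for a nonzero function in $L^{2^*}(\R^N)$. By \eqref{eq:span}, $\beta=s\alpha+t(b-a)$ for some $s,t\in\R$, and $t\neq0$ by independence. So the lines $a+\R\alpha$ and $b+\R\beta$ meet at $a-s\alpha/t=b-\beta/t$. Translate this point to the origin; then $a\in\R\alpha$ and $b\in\R\beta$. For $y\in L\setminus\spn\{\alpha,\beta\}$, we apply \eqref{eq:span} with $x=a$ and with $x=b$ and obtain
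$$\nabla u(y)\in\spn\{\alpha,y\}\cap\spn\{\beta,y\}=\R y.$$
Since $N\geq3$, this holds for almost every $y\in\R^N$. In polar coordinates the weak angular derivatives of $u$ therefore vanish, and $u$ is radial.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}\label{sec:proof}

By (g0), (g1) and (g3),
\begin{equation}\label{eq:growth}
G(s)\leq G_+(s)\leq C|s|^{2^*},\qquad |g(s)|\leq C(1+|s|^{2^*-1})\qquad\hbox{for all }s\in\R.
\end{equation}
Set
$$V(u):=\int_{\R^N}G(u)\,dx\in[-\infty,\infty),\qquad K:=\sup_{u\neq0}\frac{V(u)}{\|u\|^{2^*}}.$$
The Sobolev inequality gives $K<\infty$. The function $u=\xi_0\min\{1,\max\{R+1-|x|,0\}\}$ satisfies $V(u)\geq G(\xi_0)|B(0,R)|-CR^{N-1}>0$ for large $R$, so $K>0$. Thus $C_{N,G}=1/K$, and the extremals are the functions $u\neq0$ with $V(u)=K\|u\|^{2^*}$. Since
\begin{equation}\label{eq:scal}
\|u(\lambda\cdot)\|^2=\lambda^{2-N}\|u\|^2,\qquad V(u(\lambda\cdot))=\lambda^{-N}V(u),
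\end{equation}
the quotient defining $K$ is invariant under dilations.

\begin{Lem}\label{lem:ex}
There is a radial extremal. If $g$ is odd, it can be taken nonnegative and radially nonincreasing.
\end{Lem}

\begin{proof}
Let $K_\pm$ be the supremum defining $K$, restricted to functions with $\pm u\geq0$. The example above shows that $K_+>0$. With $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$ we have
$$V(u)=V(u^+)+V(u^-)\leq\max\{K_+,K_-\}\big(\|u^+\|^{2^*}+\|u^-\|^{2^*}\big)\leq\max\{K_+,K_-\}\|u\|^{2^*}.$$
So $K=\max\{K_+,K_-\}$, and $K_+=K_-$ if $g$ is odd. We treat the case $K=K_+$; in the other case the same argument applies to $G(-s)$.

By \eqref{eq:scal} and \eqref{eq:PS} there are nonnegative, radially nonincreasing functions $u_n$ with $\|u_n\|\leq1$ and $V(u_n)\to K$. Along a subsequence, $u_n\to u$ weakly in $\cD^{1,2}(\R^N)$ and almost everywhere. The limit is nonnegative and radially nonincreasing, and $\|u\|\leq1$. Let $A=\sup_n\int_{\R^N}u_n^{2^*}\,dx<\infty$.

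Fix $\eps>0$. By (g1) and (g3), the function $G(s)-\eps s^{2^*}$ is nonpositive on some interval $[0,\delta]$ and is bounded above on $[0,\infty)$ by some $C_\eps>0$. Up to a null set, $\{u_n>\delta\}$ is a ball centred at $0$ of measure at most $A\delta^{-2^*}$. All these sets therefore lie in one ball $B$, and
$$G(u_n)-\eps u_n^{2^*}\leq C_\eps\chi_B\quad\hbox{a.e., for all }n.$$
The right-hand side is integrable, so Fatou's lemma gives
$$K-\eps A\leq\limsup_{n\to\infty}\int_{\R^N}\big(G(u_n)-\eps u_n^{2^*}\big)\,dx\leq\int_{\R^N}\big(G(u)-\eps u^{2^*}\big)\,dx\leq V(u).$$
Letting $\eps\to0$, we get $K\leq V(u)\leq K\|u\|^{2^*}\leq K$. Hence $u$ is an extremal.
\end{proof}

\begin{Lem}\label{lem:EL}
Every extremal that belongs to $\cM$ solves \eqref{eq}.
\end{Lem}

\begin{proof}
Let $u\in\cM$ be an extremal and let $v\in\cC_0^\infty(\R^N)$. The function $t\mapsto K\|u+tv\|^{2^*}-V(u+tv)$ is nonnegative and vanishes at $t=0$. It is finite and differentiable by dominated convergence, because $G(u)\in L^1(\R^N)$ and, by \eqref{eq:growth}, $|g(u+tv)v|\leq C_v(1+|u|^{2^*-1})|v|\in L^1(\R^N)$ for $|t|\leq1$. Therefore
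$$2^*K\|u\|^{2^*-2}\int_{\R^N}\langle\nabla u,\nabla v\rangle\,dx=\int_{\R^N}g(u)v\,dx.$$
The coefficient on the left equals $2^*V(u)/\|u\|^2$, which is $1$ since $u\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
We begin with (c). If $u\in\cM$, then $\|u\|^2=2^*V(u)\leq2^*K\|u\|^{2^*}$, and so
\begin{equation}\label{eq:level}
J(u)=\Big(\frac12-\frac1{2^*}\Big)\|u\|^2\geq\Big(\frac12-\frac1{2^*}\Big)(2^*K)^{-\frac{N-2}{2}},
\end{equation}
with equality if and only if $u$ is an extremal. On the other hand, if $u$ is any extremal, then by \eqref{eq:scal} every $u(\lambda\cdot)$ is an extremal, and $u(\lambda\cdot)\in\cM$ exactly when $\lambda^2=2^*V(u)/\|u\|^2$. By Lemma \ref{lem:ex}, the right-hand side of \eqref{eq:level} is therefore equal to $\inf_\cM J$, and the minimizers of $J$ on $\cM$ are precisely the extremals in $\cM$. Solving for $1/K$ gives the formula for $C_{N,G}$.

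(a) The infimum is positive by \eqref{eq:level}. Dilate the extremal of Lemma \ref{lem:ex} into $\cM$. It then minimizes $J$ on $\cM$ by (c) and solves \eqref{eq} by Lemma \ref{lem:EL}. The criterion \eqref{eq:P} follows from Proposition \ref{prop:pos} below.

(b) Let $u$ minimize $J$ on $\cM$. Then $u$ is an extremal, and it solves \eqref{eq} by Lemma \ref{lem:EL}. Suppose that $H$ bisects $u$, and let $H'$ be the opposite half-space. The even extensions $u_H$ and $u_{H'}$ belong to $\cD^{1,2}(\R^N)$, and
$$\|u_H\|=\|u_{H'}\|=\|u\|,\qquad V(u_H)+V(u_{H'})=2V(u).$$
Neither $V(u_H)$ nor $V(u_{H'})$ exceeds $K\|u\|^{2^*}=V(u)$, so both are equal to $V(u)$. Thus $u_H$ is an extremal in $\cM$, and Lemma \ref{lem:EL} gives $-\Delta u_H=g(u_H)=(g(u))_H$. Since $g(u)\in L^1_{loc}(\R^N)$ by \eqref{eq:growth}, Lemma \ref{lem:sym} with $f=g(u)$ shows that $u$ is radial up to a translation.
\end{proof}

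\section{Positivity and compact support}\label{sec:pos}

On $[0,\infty)$ we have $G_-(s)=\int_0^s\max\{-g,0\}\,dt$, so $G_-$ is nondecreasing there. The following is a radial version of the maximum and compact support principles of \cite{Vaz,PS}. We prove it directly, since $g$ need not be monotone or of one sign near $0$.

\begin{Prop}\label{prop:pos}
Assume (g0)--(g3), and let $u\in\cM$ be a nonnegative radial solution of \eqref{eq}.\\
(i) If \eqref{eq:P} holds and $u$ is radially nonincreasing, then $u>0$.\\
(ii) If \eqref{eq:P} fails, then $u$ has compact support.
\end{Prop}

\begin{proof}
As a radial element of $\cD^{1,2}(\R^N)$, the function $u=u(r)$ is continuous on $(0,\infty)$ and tends to $0$ at infinity. It satisfies
\begin{equation}\label{eq:ode}
(r^{N-1}u')'=-r^{N-1}g(u)
\end{equation}
in the sense of distributions on $(0,\infty)$, so $u\in\cC^2(0,\infty)$. Since $u\geq0$, the derivative $u'$ vanishes at every zero of $u$.

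(i) Suppose that $u$ has a zero, and let $R>0$ be the first one. Multiply \eqref{eq:ode} by $r^{N-1}u'$ and integrate. As $u'\leq0$, for $0<r<R$ we obtain
$$\frac12\big(r^{N-1}u'(r)\big)^2=\int_r^Rt^{2N-2}g(u)u'\,dt\leq R^{2N-2}G_-(u(r)).$$
Hence $|u'|\leq2^N\sqrt{G_-(u)}$ on $[R/2,R]$, and for every $\eps>0$
$$\int_0^{u(R/2)}\frac{ds}{\sqrt{G_-(s)+\eps}}=\int_{R/2}^R\frac{|u'|\,dr}{\sqrt{G_-(u)+\eps}}\leq2^{N-1}R.$$
Letting $\eps\to0$ contradicts \eqref{eq:P}, because $u(R/2)>0$ and $G_-$ is nondecreasing.

(ii) Let $I<\infty$ be the integral in \eqref{eq:P}. By monotonicity, $s/\sqrt{G_-(s)}\leq I$ for $0<s\leq1$. Together with (g1) this gives $G_+\leq\frac12G_-$ on some interval $(0,\delta]$ with $\delta\leq1$, so that $-2G\geq G_->0$ there.

By \eqref{eq:ode}, the function $E=\frac12(u')^2+G(u)$ satisfies $E'=-\frac{N-1}{r}(u')^2\leq0$. Since $r^{N-1}E$ is integrable, $E$ decreases to $0$, and in particular $E\geq0$. If $u(R)=0$ for some $R>0$, then $E(R)=0$. In that case $E$, and hence $u'$ and $u$, vanish on $[R,\infty)$, as claimed.

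If $u$ has no zero, then $0<u\leq\delta$ on some half-line $[R,\infty)$, where $(u')^2\geq-2G(u)\geq G_-(u)>0$. Since $u\to0$, this means that $u'\leq-\sqrt{G_-(u)}$ on $[R,\infty)$. Therefore
$$I\geq\int_0^{u(R)}\frac{ds}{\sqrt{G_-(s)}}=\int_R^\infty\frac{-u'\,dr}{\sqrt{G_-(u)}}=\infty,$$
a contradiction.
\end{proof}

\end{document}
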